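\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\cO{\mathcal O}
\def\q{\mathfrak q}
\def\rb{\overline\rho}
\def\Aut{\operatorname{Aut}}
\def\rd{\operatorname{rd}}

\begin{document}

\begin{center}
{\bf\Large On the cohomology of $GL_7(\Z[\sqrt{-2},\frac12])$ and a\\[3pt]
non-solvable number field ramified only at $2$}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that Demb\'el\'e's field is not the smallest non-solvable Galois extension of $\Q$ which is unramified outside $2$. We also show that the absolute Galois group of $\Q$ has an irreducible mod-$2$ representation of dimension at most $14$ which is unramified outside $2$ and has non-solvable image. The non-trivial examples known so far, solvable or not, have dimension at least $16$. The new field comes from two cusp forms on $GL_7$ over $\Q(\sqrt{-2})$, which we find by computing a Lefschetz number from the centralizers of elements of finite order. These forms also show that Quillen's conjecture fails for $GL_7(\Z[\sqrt{-2},\frac12])$.
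\end{abstract}

\section{Introduction. Earlier work and results.}

Let $G_K$ denote the absolute Galois group of a number field $K$. This paper concerns number fields and mod-$2$ Galois representations which are unramified outside $2$. (No condition is imposed at the infinite places.) Apart from $2$-extensions such objects are hard to find. Tate \cite{Ta} showed that $G_\Q$ has no irreducible representation of this kind in dimension $2$; see \cite{MT} for extensions of his method. Jones showed that there is no such field of degree between $9$ and $15$ \cite{J1}, and he excluded many simple groups as Galois groups \cite{J2}. In the other direction, Harbater \cite{Ha} found a field whose Galois group is the Frobenius group of order $272$. Gross \cite{G2} conjectured that for every prime $p$ there is a non-solvable Galois extension of $\Q$ ramified only at $p$. Demb\'el\'e \cite{De} proved this for $p=2$ by a machine computation of Hilbert modular forms. His field has Galois group $SL_2(\F_{256})^2\cdot 8$ and degree about $2.25\cdot 10^{15}$.

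For both of these groups the smallest non-trivial irreducible mod-$2$ representation has dimension $16$. As far as we know, it has remained open whether Demb\'el\'e's field is the smallest non-solvable one, and whether a dimension between $2$ and $15$ can occur at all. We answer both questions.

To state our results we put
$$E=\Q(\sqrt{-2}),\qquad R=\Z[\sqrt{-2},\tfrac12],\qquad \Gamma_n=GL_n(R).$$
An exponent $c$ denotes the twist by complex conjugation and an exponent $\vee$ denotes the dual.

\begin{theorem}\label{main}
There is a continuous semisimple representation $\rb:G_E\to SL_7(\overline\F_2)$ which is unramified outside $2$ and has the following properties.

a) It is non-trivial, and each of its non-trivial irreducible constituents has non-solvable image.

b) We have $\rb^{\,c}\cong\rb^{\,\vee}$, and the image of a decomposition group at $2$ is a $2$-group.

c) The image of $\rb$ is isomorphic to a subgroup of $SL_7(\F_2)$, of $SU_7(\F_2)$ or of $Sp_6(\F_4)$.
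\end{theorem}

By b) the field cut out by $\rb$ is Galois over $\Q$. The largest of the three groups in c) is $SU_7(\F_2)$, of order $227\,787\,103\,272\,960$. This gives the first part of the following corollary. For the second part we induce a non-trivial constituent of $\rb$ to $G_\Q$ and take a constituent of the result.

\begin{corollary}
a) There is a non-solvable Galois extension of $\Q$ of degree less than $4.6\cdot10^{14}$ which is unramified outside $2$.

b) There is a continuous irreducible representation $G_\Q\to GL_n(\overline\F_2)$ with $n\le14$ which is unramified outside $2$ and has non-solvable image.
\end{corollary}

We do not determine the image of $\rb$. In particular we do not decide whether some non-abelian simple group occurs over $\Q$ itself with ramification only at $2$.

The representation $\rb$ comes from the rational cohomology of $\Gamma_7$. Let $\theta$ be the involution of $\Gamma_n$ which sends $g$ to the inverse of its conjugate transpose $g^*$, and let
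$$\Lambda_n=\sum_i(-1)^i\operatorname{tr}\big(\theta\mid H^i(\Gamma_n;\Q)\big)$$
be its Lefschetz number. Let $\mathcal A$ be the set of cuspidal automorphic representations of $PGL_7$ over $E$ which are unramified outside $2$, Steinberg at the prime above $2$, and cohomological for the trivial coefficients.

\begin{proposition}\label{count}
a) We have $\Lambda_n=2^n$ for $n\le6$, and $\Lambda_7=-2^7$.

b) Exactly two elements $\Pi$ of $\mathcal A$ satisfy $\Pi^c\cong\Pi^\vee$.
\end{proposition}

These two forms also affect the mod-$2$ cohomology of $\Gamma_7$. Quillen \cite[14.7]{Q} conjectured that $H^*(GL_n(A);\F_p)$ is free over the polynomial ring on the Chern classes whenever $A$ is a ring of $S$-integers containing $1/p$ and a primitive $p$-th root of unity. This is known to fail for $\Z[\frac12]$ if $n\ge14$ \cite{Dw,HL}, for $\Z[i,\frac12]$ if $n=16$ (as stated in \cite{He}), and for $\Z[\zeta_3,\frac13]$ if $n\ge27$ \cite{An}. Its range of validity is not known. Bui and Rahm \cite{BR} verified the analogous statement for $SL_2(R)$ and suggested that counterexamples may occur in low rank.

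\begin{theorem}\label{quillen}
a) For $27\le i\le33$ there is a class of infinite order in $H^i(\Gamma_7;\Z)$ whose reduction mod $2$ is non-zero and restricts to zero on the diagonal matrices.

b) $H^*(\Gamma_7;\F_2)$ is not free over $\F_2[c_1,\ldots,c_7]$.
\end{theorem}

The cohomology of $\Gamma_7$ is far too complicated to be computed directly. By a theorem of Brown \cite{Br}, however, $\Lambda_n$ depends only on the elements of finite order in $\Gamma_n\rtimes\langle\theta\rangle$ and their centralizers, and for $n\le7$ these can be enumerated by hand. The use of Lefschetz numbers to detect cusp forms goes back to Harder and Rohlfs; see \cite{Ro,BLS}. The calculation closest to ours is that of Gross and Pollack \cite{GP}, who count forms with Steinberg components by a sum of $L$-values over torsion classes. The plan of looking for fields ramified at one prime among the forms on groups of higher rank is due to Gross \cite{G2}; see \cite{LP} for $G_2$ at the prime $5$.

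In Section 2 we express $\Lambda_n$ in terms of hermitian lattices, and in Section 3 we evaluate it. In Section 4 we deduce Proposition \ref{count} b) and construct $\rb$. Solvable images are excluded in Section 5, which completes the proof of Theorem \ref{main}. Section 6 contains the proof of Theorem \ref{quillen}.

\section{Elements of finite order and their centralizers}

\subsection{Brown's formula}\label{brown}

We write $\chi(G)\in\Q$ for the Euler characteristic of a group $G$ in the sense of Wall. If $G$ acts on a finite set $S$ then
\begin{equation}\label{orbits}
\sum_{s\in G\backslash S}\chi(G_s)=|S|\,\chi(G).
\end{equation}

Let $X$ be the product of the symmetric space of $GL_n(\C)$ and the extended building of $GL_n(E_2)$, where $E_2=\Q_2(\sqrt{-2})$. Let $G$ be $\Gamma_n$ or $\Gamma_n\rtimes\langle\theta\rangle$. It acts properly on $X$, and the fixed point sets of its finite subgroups are contractible. There are finitely many conjugacy classes of finite subgroups. Their centralizers are $S$-arithmetic subgroups of reductive groups, and so are virtually of type $FL$ \cite{BS}. In this situation Brown's theorem \cite{Br} says that
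$$\sum_i(-1)^i\dim H^i(G;\Q)=\sum_s\chi(C_G(s)),$$
where $s$ runs through the conjugacy classes of elements of finite order. We subtract the formula for $\Gamma_n$ from twice the formula for $\Gamma_n\rtimes\langle\theta\rangle$ and obtain
\begin{equation}\label{lef}
\Lambda_n=\sum_s\chi(C_{\Gamma_n}(s)).
\end{equation}
Here $s$ runs through the $\Gamma_n$-conjugacy classes of elements of finite order in the coset $\Gamma_n\theta$.

\subsection{Hermitian lattices}

Let $K$ be a CM field containing $E$. By a hermitian $K$-lattice we mean a finitely generated projective $\cO_K[\frac12]$-module $L$ with a non-degenerate $K$-valued hermitian form $h$, of arbitrary signature. Its dual lattice is denoted by $L^\#$, and $L$ is unimodular if $L=L^\#$. Since $R$ is a principal ideal domain, all $E$-lattices are free.

\begin{lemma}\label{triples}
The classes in (\ref{lef}) are in bijection with the isomorphism classes of triples $(L,h,u)$, where $(L,h)$ is a unimodular hermitian $E$-lattice of rank $n$ and $u$ is an isometry of finite order. Under this bijection centralizers correspond to automorphism groups.
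\end{lemma}

\begin{proof}
To $s=g\theta$ we attach the perfect sesquilinear form $b(x,y)=xgy^*$ on the module $L=R^n$ of row vectors. Conjugation by $\gamma\in\Gamma_n$ replaces $g$ by $\gamma g\gamma^*$. So conjugacy classes correspond to isomorphism classes of forms, and centralizers to isometry groups. The element $u=s^2=g(g^*)^{-1}$ defines an isometry of $b$, characterized by $\overline{b(y,x)}=b(u^{-1}x,y)$.

Suppose that $u$ has finite order. Write $u=tv^2$ with $t,v\in\langle u\rangle$, where the order of $t$ is a power of $2$ and that of $v$ is odd. We give $R[u]$ the involution which extends complex conjugation and inverts $u$. Because $2$ is invertible, $R[t]$ is a product of rings $R[\zeta]$ in which $t$ becomes a root of unity $\zeta$. The involution is complex conjugation on each factor. Let $\epsilon_0\in R[t]$ have the component $1+\zeta^{-1}$ if $\zeta\ne-1$, and $\sqrt{-2}$ if $\zeta=-1$. Then $\epsilon=\epsilon_0v^{-1}$ is a unit with $\overline\epsilon=u\epsilon$. Hence $h(x,y)=b(\epsilon x,y)$ is hermitian and unimodular. Conversely, a triple $(L,h,u)$ determines $\epsilon$, and it arises from the form $b(x,y)=h(\epsilon^{-1}x,y)$.
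\end{proof}

For a field $K$ as above we define the power series
$$P_K(x)=\sum_{(L,h,v)}\chi(\Aut(L,h,v))\,(x/2)^{\operatorname{rank}_RL}.$$
The sum is over the isomorphism classes of unimodular hermitian $K$-lattices with an isometry $v$ of odd order.

\begin{proposition}\label{product}
With $\Lambda_0=1$ we have
$$\sum_{n\ge0}\Lambda_n(x/2)^n\equiv P_E^2\cdot P_{\Q(\zeta_8)}^3\cdot P_{\Q(\zeta_{16})}^2\pmod{x^8}.$$
\end{proposition}

\begin{proof}
The idempotents of $R[t]$ split a triple $(L,h,u)$ orthogonally. The summands are indexed by the irreducible factors over $E$ of the cyclotomic polynomials $\Phi_{2^k}$. If $K$ is the field defined by such a factor, then $K/E$ is unramified outside $2$. So on the corresponding summand $h$ is the trace of a unique unimodular hermitian form over $\cO_K[\frac12]$, and the remaining datum is the odd part of $u$. The left hand side is therefore the product of the series $P_K$ over all factors.

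The factors of degree at most $7$ are $T\pm1$, with $K=E$; then $T^2+1$ and $T^2\pm\sqrt{-2}\,T-1$, with $K=\Q(\zeta_8)$; and finally the two quartic factors of $T^8+1$, with $K=\Q(\zeta_{16})$.
\end{proof}

\subsection{The mass formula}

Let $K^+$ be the maximal real subfield of $K$, let $d=[K^+:\Q]=[K:E]$, and let $\eta$ be the quadratic character of $K/K^+$. We write $\ell_i(K)$ for the value $L(1-i,\eta^i)$ with the Euler factors above $2$ removed, and we put
$$m_n(K)=2^{-nd}\,\ell_1(K)\cdots\ell_n(K).$$

\begin{proposition}\label{mass}
a) Suppose that $K$ has only one prime above $2$, and let $\mathfrak a$ be a fractional ideal of $\cO_{K^+}[\frac12]$. The sum of $\chi(\Aut L)$ over all hermitian $K$-lattices of rank $n$ with $L=\mathfrak aL^\#$ is $2^{nd}m_n(K)$.

b) The sum of $\chi(\Aut L)$ over all hermitian $E$-lattices of rank $n$ with $L^\#/L\cong R/5=\F_{25}$ is $\frac16(1-(-5)^n)\,2^nm_n(E)$.
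\end{proposition}

\begin{proof}
We may assume $n\ge1$. The extension $K/K^+$ is unramified outside $2$, so in both cases $L$ is determined locally at every odd prime. The signatures at the real places can be chosen freely, and the product formula then fixes the hermitian space at the prime above $2$. Thus there is exactly one genus for each choice of signatures. Let $U$ be the corresponding unitary group over $K^+$, and let $S$ consist of the real places and the place above $2$. By the theorems of Harder and Serre, the sum of $\chi(\Aut L)$ over the genus is the volume of $U(K^+)\backslash U(\mathbb A)$. Here we use the Euler--Poincar\'e measure at the places in $S$, and elsewhere the measure which gives volume $1$ to the stabilizer of $L$.

a) These stabilizers are hyperspecial. The mass formula in the form of \cite[Theorem 9.9]{G1} says that the volume is
$$\ell_1(K)\cdots\ell_n(K)\cdot\tau(U)\Big/\prod_{w\in S}c_w .$$
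The Tamagawa number $\tau(U)$ is $2$. At the finite place $c_w=|H^1(K^+_w,U)|=2$, and at a real place of signature $(p,n-p)$ we have $c_w=2^n/\binom np$. Summing over the signatures gives the result.

b) Now the stabilizer at $5$ is a parahoric subgroup with reductive quotient $U_{n-1}\times U_1$. For measures which correspond under inner twisting, the volume of a parahoric subgroup of a form of $U_n$ over $\Q_5$ is proportional to the prime-to-$5$ part of the order of its reductive quotient \cite[\S2]{Pr}. The Euler--Poincar\'e measures at $2$ correspond up to sign \cite[Theorem 1]{Ko}. So, for a fixed signature, the absolute value of the volume in a) is multiplied by $(5^n-(-1)^n)/6$.

The sign of the Euler--Poincar\'e measure at $2$ is $(-1)^r$, where $r$ is the Witt index. Passing from the unimodular genus to the present one changes the hermitian space at $5$, hence also at $2$. This changes $r$ by one if $n$ is even and preserves it if $n$ is odd. So the sign is multiplied by $(-1)^{n-1}$.
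\end{proof}

\section{Evaluation of the Lefschetz number for $n\le7$}

\subsection{Isometries of odd order}

Modulo $x^8$, the characteristic polynomials of the isometries $v$ in $P_E$ involve only $\Phi_1,\Phi_3,\Phi_5,\Phi_7$ and $\Phi_9$. For $P_{\Q(\zeta_8)}$ they involve only $\Phi_1$ and $\Phi_3$, and for $P_{\Q(\zeta_{16})}$ only $\Phi_1$. All these polynomials are irreducible over the field in question.

\begin{lemma}\label{glue}
In degrees at most $7$, the triples with a given characteristic polynomial contribute as follows to the relevant coefficient of $P_K$.
$$
\begin{array}{lll}
K=E, &\Phi_1^a\Phi_3^b\Phi_5^k: & 3^{ab}\,(2-(-5)^a)^k\,m_a(E)\,m_b(E(\zeta_3))\,m_k(E(\zeta_5)),\\[2pt]
K=E, &\Phi_1^a\Phi_9: & 3^a\,m_a(E)\,m_1(E(\zeta_9)),\\[2pt]
K=E, &\Phi_1^a\Phi_7: & 0,\\[2pt]
K=\Q(\zeta_8), &\Phi_1^a\Phi_3^b: & 9^{ab}\,m_a(\Q(\zeta_8))\,m_b(\Q(\zeta_{24})).
\end{array}
$$
\end{lemma}

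\begin{proof}
Let $L_j\subset L$ be the kernel of $\Phi_j(v)$. Via the trace it is a hermitian $K(\zeta_j)$-lattice, and $\Aut(L,h,v)$ has finite index in $\prod_j\Aut L_j$. The prime $2$ splits in $\Q(\sqrt{-7})$. Hence, if $L_7$ has rank one, $\Aut L_7$ is an infinite finitely generated abelian group and has Euler characteristic zero. This settles the third line. The fields $K(\zeta_j)$ in the other lines have only one prime above $2$, because $2$ is a primitive root modulo $3$, $5$ and $9$.

Consider first the triples with $L=\bigoplus L_j$. Then each $L_j$ is unimodular for the trace form. This is a condition of the kind considered in Proposition \ref{mass} a), with $\mathfrak a$ the inverse different of the real subfield. So these triples contribute the stated products of the numbers $m$. In general $L$ can differ from $\bigoplus L_j$ at $3$ and at $5$.

The prime $3$ splits in $E$. Thus $\cO_K\otimes\Z_3=A\times A$, with the factors exchanged by conjugation. The residue field of $A$ has $q=3$ elements if $K=E$, and $q=9$ elements if $K=\Q(\zeta_8)$. A unimodular lattice at $3$ is the same thing as an arbitrary $A$-lattice $N$ in the first component $W$ of $L\otimes\Q_3$. The $\Phi_5$-part of $N$ splits off and may be ignored. Write $W=W_1\oplus W'$, where $W_1$ is fixed by $v$ and $W'$ is its invariant complement. Let $N_1=N\cap W_1$, and let $N'$ be the projection of $N$ to $W'$. Replacing $N$ by $N_1\oplus N'$ assigns to $L$, functorially, a unimodular lattice which is split at $3$. The $v$-stable lattices $N$ with given $N_1$ and $N'$ correspond to the elements of
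$$\operatorname{Hom}_A\big(N'/(v-1)N',\,W_1/N_1\big).$$
There are $q^{ab}$ of them, where $b=1$ in the case of $\Phi_9$. By (\ref{orbits}) this accounts for the powers of $3$ and $9$.

It remains to treat the prime $5$ when $K=E$ and $k=1$. We may now ignore $L_3$. The group $L/(L_1\oplus L_5)$ is isomorphic to both $L_1^\#/L_1$ and $L_5^\#/L_5$, where duals are taken for $h$. It is a cyclic $R[\zeta_5]$-module on which $v$ acts trivially, so it is $0$ or $\F_{25}$. In the second case, the unimodular overlattices of a given sum $L_1\oplus L_5$ correspond to the anti-isometries between two hermitian lines over $\F_{25}$, of which there are $6$. We apply Proposition \ref{mass} b) to $L_1$ and Proposition \ref{mass} a) to $L_5$. By (\ref{orbits}), the second case contributes $1-(-5)^a$ times as much as the first.
\end{proof}

\subsection{The $L$-values}

The values we need are listed in Table 1. Each $\ell_i(K)$ is the product of the numbers $(1-\psi(2)2^{i-1})L(1-i,\psi)$ over the primitive Dirichlet characters $\psi$ of $K$ with $\psi(-1)=(-1)^i$. Let $\psi_D$ be the quadratic character of discriminant $D$. The first line of the table follows from $\zeta(-1)=-\frac1{12}$, $\zeta(-3)=\frac1{120}$, $\zeta(-5)=-\frac1{252}$ and
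$$\sum_{k\ge0}L(-2k,\psi_{-8})\frac{t^{2k}}{(2k)!}=\frac{\cosh t}{\cosh2t}=1-3\frac{t^2}{2!}+57\frac{t^4}{4!}-2763\frac{t^6}{6!}+\cdots.$$
For the other lines we use the following values, all given by generalized Bernoulli numbers. For $D=-3,-4,-24,-40$ we have $L(0,\psi_D)=\frac13,\frac12,2,2$. Next,
$$L(-1,\psi_8)=-1,\quad L(-1,\psi_{24})=-6,\quad L(-2,\psi_{-3})=-\tfrac29,\quad L(-2,\psi_{-4})=-\tfrac12.$$
Finally there are four conjugate pairs of non-real odd characters. They have conductors $5,9,16,72$, and for them $|L(0,\psi)|^2=\frac25,\frac43,2,12$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.45}
\small
$$
\begin{array}{|l|c|l|l|}
\hline
K&d&\ell_1,\ \ell_2,\ \ldots&m_1,\ m_2,\ \ldots\\ \hline\hline
E&1&1,\ \frac1{12},\ -3,\ -\frac7{120},\ 57,\ \frac{31}{252},\ -2763&
\frac12,\ \frac1{48},\ -\frac1{32},\ \frac7{7680},\ \frac{133}{5120},\ \frac{589}{368640},\ -\frac{180823}{81920}\\ \hline
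E(\zeta_3)&2&\frac23,\ -\frac12,\ \frac{10}3&\frac16,\ -\frac1{48},\ -\frac5{288}\\ \hline
E(\zeta_5)&4&\frac85&\frac1{10}\\ \hline
E(\zeta_9)&6&\frac{32}3&\frac16\\ \hline
\Q(\zeta_8)&2&\frac12,\ -\frac1{12},\ \frac32&\frac18,\ -\frac1{384},\ -\frac1{1024}\\ \hline
\Q(\zeta_{24})&4&\frac23&\frac1{24}\\ \hline
\Q(\zeta_{16})&4&1&\frac1{16}\\ \hline
\end{array}
$$
\caption{$L$-values and masses}
\end{table}

\subsection{The proof of Proposition \ref{count} a)}

Lemma \ref{glue} and Table 1 give the coefficients of $P_E$ which are shown in the last column of Table 2. The other columns are labelled by the part of the characteristic polynomial which is prime to $\Phi_1$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.45}
\small
$$
\begin{array}{|c||c|c|c|c|c|c|c||c|}
\hline
n&1&\Phi_3&\Phi_3^2&\Phi_3^3&\Phi_5&\Phi_3\Phi_5&\Phi_9&\text{sum}\\ \hline\hline
1&\frac12&&&&&&&\frac12\\ \hline
2&\frac1{48}&\frac16&&&&&&\frac3{16}\\ \hline
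3&-\frac1{32}&\frac14&&&&&&\frac7{32}\\ \hline
4&\frac7{7680}&\frac1{32}&-\frac1{48}&&\frac1{10}&&&\frac{57}{512}\\ \hline
5&\frac{133}{5120}&-\frac9{64}&-\frac3{32}&&\frac7{20}&&&\frac{145}{1024}\\ \hline
6&\frac{589}{368640}&\frac{63}{5120}&-\frac9{256}&-\frac5{288}&-\frac{23}{480}&\frac1{60}&\frac16&\frac{793}{8192}\\ \hline
7&-\frac{180823}{81920}&\frac{10773}{10240}&\frac{243}{512}&-\frac{15}{64}&-\frac{127}{320}&\frac7{40}&\frac14&-\frac{14531}{16384}\\ \hline
\end{array}
$$
\caption{The coefficient of $x^n$ in $P_E$}
\end{table}

In the same way we get, modulo $x^8$,
\begin{align*}
P_{\Q(\zeta_8)}&\equiv1+\tfrac18x^2+(-\tfrac1{384}+\tfrac1{24})x^4+(-\tfrac1{1024}+\tfrac3{64})x^6
=1+\tfrac18x^2+\tfrac5{128}x^4+\tfrac{47}{1024}x^6,\\
P_{\Q(\zeta_{16})}&\equiv1+\tfrac1{16}x^4.
\end{align*}
Consequently
\begin{align*}
P_E^2&\equiv(1+x)\big(1+\tfrac58x^2+\tfrac{61}{128}x^4+\tfrac{435}{1024}x^6\big)-2x^7,\\
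P_{\Q(\zeta_8)}^3P_{\Q(\zeta_{16})}^2&\equiv1+\tfrac38x^2+\tfrac{37}{128}x^4+\tfrac{221}{1024}x^6.
\end{align*}
The product of the two even polynomials which appear here is congruent to $1+x^2+x^4+x^6$. So Proposition \ref{product} gives
$$\sum_{n\ge0}\Lambda_n(x/2)^n\equiv1+x+x^2+x^3+x^4+x^5+x^6-x^7\pmod{x^8},$$
as claimed. \hfill$\square$

\section{The two cusp forms and their Galois representations}

\subsection{The proof of Proposition \ref{count} b)}\label{cusp}

From now on $\Gamma=\Gamma_7$. We put $\overline\Gamma=\Gamma/R^\times$, $G_\infty=PGL_7(\C)$, $K_\infty=PU(7)$ and $G=G_\infty\times PGL_7(E_2)$. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition of the real Lie algebra of $G_\infty$. The involution $\theta$ fixes $K_\infty$ and acts as $-1$ on $\mathfrak p$.

We recall two local facts \cite{BW}. Up to isomorphism $G_\infty$ has exactly one generic irreducible unitary representation $\pi_\infty$ with non-zero cohomology. For it
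$$H^i(\mathfrak g,K_\infty;\pi_\infty)=\operatorname{Hom}_{K_\infty}(\textstyle\bigwedge^i\mathfrak p,\pi_\infty)$$
has dimension $\binom6{i-21}$. Only one $K_\infty$-type contributes, and it has multiplicity one in $\pi_\infty$. Likewise, the Steinberg representation $St$ is the only generic irreducible unitary representation of $PGL_7(E_2)$ with non-zero continuous cohomology. This cohomology is one-dimensional and lies in degree $6$.

The theorem of Blasius, Franke and Grunewald \cite{BFG} (see also \cite[\S6]{BLS}) says that the cohomology of $SL_7(R)$ is the direct sum of the continuous cohomology of the constant functions and that of the cusp forms. The groups $SL_7(R)$ and $G_\infty\times SL_7(E_2)$ are normal of index $7$ in $\overline\Gamma$ and in $G$, with the same quotient. Taking invariants, we get the same statement for $\overline\Gamma\subset G$. Since $E$ has class number one, and by multiplicity one for $GL_7$, this reads
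\begin{equation}\label{bfg}
H^*(\overline\Gamma;\C)\cong H^*(\mathfrak g,K_\infty;\C)\oplus\bigoplus_{\Pi\in\mathcal A}H^*_{ct}(G;\Pi^\circ).
\end{equation}
Here $\Pi^\circ\cong\pi_\infty\otimes St$ is the space of forms in $\Pi$ which are fixed by $PGL_7(\cO_\q)$ for all odd primes $\q$. The isomorphism is induced by inclusions of spaces of functions, so it is compatible with $\theta$ and with the Hecke operators.

The Lefschetz number of $\theta$ on the central subgroup $R^\times\cong\Z\times\Z/2$ is $2$. By Proposition \ref{count} a) its Lefschetz number on $\overline\Gamma$ is therefore $-64$. The first summand of (\ref{bfg}) is $(\bigwedge^*\mathfrak p^*)^{K_\infty}$. It has dimension $64$, and $\theta$ acts as $(-1)^i$ in degree $i$, so it contributes $+64$. The other summands are permuted according to $\Pi\mapsto(\Pi^c)^\vee$. Hence the $\Pi\in\mathcal A$ with $\Pi^c\cong\Pi^\vee$ together contribute $-128$. The following lemma shows that there are exactly two of them.

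\begin{lemma}
All $\Pi\in\mathcal A$ with $\Pi^c\cong\Pi^\vee$ make the same contribution to the Lefschetz number, and this contribution is $\pm64$.
\end{lemma}

\begin{proof}
The action of $\theta$ on $\Pi^\circ$ is a tensor product of involutions of $\pi_\infty$ and of $St$. The second acts by a sign on the cohomology of $St$. The first commutes with $K_\infty$, so it acts by a sign on the contributing $K_\infty$-type. As $\theta=-1$ on $\mathfrak p$, the contribution is $\pm\sum_j\binom6j=\pm64$.

To compare the signs we replace $\theta$ by $\theta_0(g)=J\theta(g)J^{-1}$, where $J\in GL_7(\Z)$ is antidiagonal with alternating entries $\pm1$. This does not change the action on cohomology. Let $\psi$ be the standard additive character of $\mathbb A_\Q/\Q$ composed with the trace of $E$. It is invariant under conjugation and unramified at all odd primes. The automorphism $\theta_0$ preserves the upper unitriangular group and its character $\psi(\sum u_{i,i+1})$. So the global Whittaker functions satisfy $W_{\varphi\circ\theta_0}=W_\varphi\circ\theta_0$. Spherical Whittaker functions for an unramified $\psi$ do not vanish at $1$. Therefore $\varphi\mapsto W_\varphi|_G$ identifies $\Pi^\circ$ with the Whittaker model of $\pi_\infty\otimes St$. On this model $\theta_0$ acts by $W\mapsto W\circ\theta_0$, whatever $\Pi$ is.
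\end{proof}

\subsection{The representation $\rb$}

We fix one of the two representations $\Pi$ and an isomorphism $\C\cong\overline\Q_2$. Let $\q$ be an odd prime of $E$, of norm $q$. The Hecke operator $T_{\q,k}$ acts on $\Pi^\circ$ by $q^{k(7-k)/2}a_{\q,k}$, where $a_{\q,k}$ is the $k$-th elementary symmetric function of the Satake parameters. Note that $k(7-k)$ is even.

The Hecke operators and $\theta$ act on $H^*(\overline\Gamma;\Q)$, and the eigenvalues on the first summand of (\ref{bfg}) are rational. So $\Aut(\C)$ permutes the eigenvalue systems of our two representations. It follows that the $a_{\q,k}$ generate a field $\Q(\Pi)$ of degree at most $2$. Since $\Pi$ is unitary, $\overline{a_{\q,k}}=a_{\q,7-k}$.

The representation $\Pi$ is regular algebraic, cuspidal and conjugate self-dual. By the results collected in \cite[Theorem 2.1.1]{BLGGT}, and after a Tate twist, there is a continuous representation $\rho:G_E\to GL_7(\overline\Q_2)$ with the following properties. It is unramified outside $2$, and the eigenvalues of a geometric Frobenius at $\q$ are the Satake parameters of $\Pi_\q$. Its restriction to a decomposition group $G_{E_2}$ is semistable, with Hodge--Tate weights $-3,\ldots,3$ for both embeddings of $E_2$. The Frobenius semisimplification of the associated Weil--Deligne representation is the parameter of $St$. In particular $\det\rho=1$ and $\rho^c$ has the same character as $\rho^\vee$. We define $\rb$ to be the semisimplified reduction of $\rho$.

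\begin{lemma}\label{local}
a) The restriction of $\rho$ to $G_{E_2}$ is triangular, and its diagonal characters are the powers $\varepsilon^j$, $-3\le j\le3$, of the cyclotomic character.

b) The representation $\rb$ is non-trivial.
\end{lemma}

\begin{proof}
a) This is the usual argument for Steinberg components. On the filtered $(\varphi,N)$-module of $\rho$ the operator $N$ is regular nilpotent, and the eigenvalues of $\varphi$ on $\ker N^i$ are $2^{-3},\ldots,2^{i-4}$. For each embedding, the Hodge number of $\ker N^i$ is at least the sum of the $i$ smallest weights, which is its Newton number. Weak admissibility forces equality. Thus $\ker N^i$ defines a subrepresentation. Each successive quotient has rank one, the same weight $j$ for both embeddings, and $\varphi=2^j$. So it is a power of $\varepsilon$.

b) Otherwise the image $P$ of $\rho\oplus\varepsilon$ is a pro-$2$ group. If the image of $G_{E_2}$ were a proper subgroup, it would lie in an open subgroup of index $2$. This would give an unramified quadratic extension of $E$, which does not exist. So $G_{E_2}$ maps onto $P$, and a) holds for $G_E$ in place of $G_{E_2}$. Then $q^3$ is a Satake parameter of $\Pi_\q$. This contradicts the bound $q^{1/2}$ for cuspidal representations \cite{JS}.
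\end{proof}

\begin{proof}[Proof of Theorem \ref{main} b) and c)]
Part b) follows from Lemma \ref{local} a), since $\varepsilon$ is trivial mod $2$. For c) we note that the characteristic polynomials of $\rb$ have coefficients in a residue field of $\Q(\Pi)$, hence in $\F_4$. A semisimple representation in characteristic $2$ can be realized over the finite field generated by these coefficients. So if the residue field is $\F_2$, the image embeds in $SL_7(\F_2)$.

Suppose that $\Q(\Pi)$ is imaginary and that $2$ is inert in it. Then the Frobenius twist of $\rb$ is isomorphic to $\rb^{\,\vee}$. By Lang's theorem a conjugate of $\rb$ takes its values in $SU_7(\F_2)$.

Suppose finally that $\Q(\Pi)$ is real, so that $\rb$ is self-dual. In characteristic $2$ every non-trivial self-dual irreducible representation is symplectic (Fong's lemma). Hence $\rb$ is the sum of the trivial character and of a $6$-dimensional representation over $\F_4$ which becomes symplectic over $\overline\F_2$. The Pfaffian is then a non-zero cubic polynomial on the $\F_4$-space of invariant alternating forms. Since $3<4$, it does not vanish at all points of this space. So the image embeds in $Sp_6(\F_4)$.
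\end{proof}

\section{The exclusion of solvable images}

All number fields in this section are unramified outside $2$.

\subsection{Discriminant bounds}

Let $\rd(M)$ be the root discriminant of a field $M$ of degree $n$. We use Poitou's unconditional inequality \cite{Po}
\begin{align*}
\log\rd(M)\ge\gamma+\log4\pi&-\int_0^\infty\frac{1-f(x)}{\sinh x}\,dx-\frac4n\int_0^\infty f(x)\,dx\\
&+\frac4n\sum_{\mathfrak P}\sum_{m\ge1}\frac{\log N\mathfrak P}{1+N\mathfrak P^m}\,f(m\log N\mathfrak P).
\end{align*}
Here $\gamma$ is Euler's constant, $\mathfrak P$ runs through the primes of $M$, and $f(x)=f_0(sx)$, where $s>0$ and $f_0(x)=9(\sin x-x\cos x)^2/x^6$ is Tartar's function. We have $f_0(x)\ge\max(0,1-x^2/5)$, $\int_0^\infty f_0=3\pi/5$ and $\int_0^\infty x^2\,dx/\sinh x=7\zeta(3)/2$. Dropping the sum over the primes gives
$$\log\rd(M)\ge3.108-0.842\,s^2-\frac{7.54}{ns}.$$
For $s=3/5$ and $s=1/5$ we obtain
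\begin{align}
n\ge20&\ \Longrightarrow\ \log\rd(M)>2.17>\tfrac{25}8\log2,\label{b1}\\
n\ge432&\ \Longrightarrow\ \log\rd(M)>2.98>\tfrac{67}{16}\log2.\label{b2}
\end{align}
For $n\ge864$ and $s=1/6$ the same bound exceeds $3.032$. If $M$ has $n/32$ primes of norm $2$, their terms with $m\le3$ add at least
$$\frac{\log2}8\Big(\frac{0.997}3+\frac{0.989}5+\frac{0.975}9\Big)>0.055.$$
Since $\frac{71}{16}\log2<3.076$, we conclude that
\begin{equation}\label{b3}
n\ge864\text{ and $M$ has $n/32$ primes of norm $2$}\ \Longrightarrow\ \log\rd(M)>3.087>\tfrac{71}{16}\log2.
\end{equation}

\begin{lemma}\label{small}
a) An extension of $E$ of degree at most $7$ has degree $1$, $2$ or $4$. A quartic field has no cubic extension.

b) A quartic field has no non-trivial everywhere unramified abelian extension of odd degree.
\end{lemma}

\begin{proof}
By \cite{J1} there is no field of degree $10$, $12$ or $14$. This proves a), because a cubic extension of $E$ would give one of $\Q(\zeta_8)$. It also excludes degree $3$ in b). The discriminant of a quartic field divides $2^{11}$, so degrees at least $5$ are excluded by (\ref{b1}).
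\end{proof}

\begin{lemma}\label{quat}
Let $M_0/\Q(\zeta_8)$ be a Galois extension whose group $Q$ embeds in the quaternion group $Q_8$. Then $M_0$ has no extension $M$ of degree at least $27$ in which the primes above $2$ split completely.
\end{lemma}

\begin{proof}
We would have $\rd(M)=\rd(M_0)$ and $[M:\Q]\ge108\,|Q|$. The field $\Q(\zeta_8)$ has class number one, so $M_0$ is totally ramified at $2$. We bound its discriminant by the conductor--discriminant formula. The discriminant of $\Q(\zeta_8)$ is $2^8$.

Consider a $2$-adic field with ramification index $e$ and unit filtration $U^m$, and write $a(\cdot)$ for conductor exponents. A quadratic character has exponent at most $2e+1$. For $m>e$ squaring maps $U^m$ onto $U^{m+e}$. So every character $\varphi$ satisfies
\begin{equation}\label{cond}
a(\varphi)\le\max(a(\varphi^2),e+1)+e.
\end{equation}

For $\Q_2(\zeta_8)$ we have $e=4$. If $|Q|\le2$ we get $\rd(M_0)\le2^{(16+9)/8}$, contrary to (\ref{b1}). If $Q$ is cyclic of order $4$ we get $\rd(M_0)\le2^{(32+9+2\cdot13)/16}$, contrary to (\ref{b2}).

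Let $Q=Q_8$, and let $a_1\le a_2\le a_3\le9$ be the exponents of its three quadratic characters. They cannot all be non-trivial on $U^8/U^9\cong\Z/2$, so $a_1\le8$. The irreducible representation of dimension $2$ is induced from a character $\varphi$ of the quadratic extension which belongs to $a_1$. The representation induced from $\varphi^2$ is the sum of the other two quadratic characters, so $a(\varphi^2)=a_2+a_3-a_1$. By (\ref{cond}) with $e=8$, the representation of dimension $2$ has exponent
$$a_1+a(\varphi)\le\max(a_2+a_3+8,\ a_1+17)\le26.$$
Hence $\rd(M_0)\le2^{(64+8+9+9+2\cdot26)/32}=2^{71/16}$. The field $M$ has $[M:M_0]=[M:\Q]/32$ primes of norm $2$, and this contradicts (\ref{b3}).
\end{proof}

\subsection{The proof of Theorem \ref{main} a)}

We know from Lemma \ref{local} that $\rb$ is non-trivial. Suppose that it has a non-trivial irreducible constituent $\sigma$ with solvable image $H$. Then $H$ has no non-trivial normal $2$-subgroup, so its Fitting subgroup $F$ has odd order. As in every solvable group, $F$ contains its centralizer. By Theorem \ref{main} b) the decomposition groups at $2$ meet $F$ trivially.

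By Clifford's theorem $\sigma|_F$ is a multiple of the sum of an $H$-orbit $\Omega$ of irreducible representations. They have a common odd dimension $e$. The stabilizer of one of them defines an extension of $E$ of degree $|\Omega|$. So $|\Omega|\in\{1,2,4\}$ by Lemma \ref{small} a).

If $\dim\sigma\ge4$, then $\sigma$ is the only constituent of its dimension, and so $\sigma^c\cong\sigma^\vee$. In this case the field cut out by $\sigma$ is Galois over $\Q$. We denote its group by $\widetilde H$. The subgroup $F$ is normal in $\widetilde H$, and the elements outside $H$ carry $\Omega$ to the set of duals $\Omega^\vee$.

\medskip
\noindent{\em The case $e=1$.}
Here $F$ is abelian and $H/F$ acts faithfully on $\Omega$. It has no subgroup of index $3$, so it is a $2$-group. Let $\lambda\in\Omega$. It is a non-trivial character of $F$. We shall use that an invariant character of a normal subgroup of odd order and $2$-power index extends to a character of odd order. For the subgroups of $H$ or $\widetilde H$ which occur below, such an extension is everywhere unramified.

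If $|\Omega|=1$ this contradicts the fact that $E$ has class number one. If $|\Omega|=2$ it contradicts Lemma \ref{small} b). Let $|\Omega|=4$. The stabilizer $N$ of $\lambda$ has index $2$ in a subgroup $N'$ which corresponds to a quartic field. For $s\in N'\setminus N$ the character $\lambda\lambda^s$ is $N'$-invariant, so it is trivial by Lemma \ref{small} b). Therefore $\Omega^\vee=\Omega$, and $\Omega$ is an orbit of $\widetilde H$. The stabilizer of $\lambda$ in $\widetilde H$ now corresponds to a quartic field, and again we contradict Lemma \ref{small} b).

\medskip
\noindent{\em The cases $e=5$ and $e=7$.}
Here $\sigma|_F$ is irreducible. The nilpotent group $F$ has a central element of order $e$, which acts as a scalar $z$. So some element of the image of $\rb$ has the eigenvalue $z$ with multiplicity at least $5$. Its characteristic polynomial has degree $7$ and coefficients in $\F_4$. Hence $z^4=z$, which is false.

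\medskip
\noindent{\em The case $e=3$.}
Here $|\Omega|\le2$. Let $L$ be the field defined by the stabilizer of an element of $\Omega$. If $|\Omega|=2$, then $\dim\sigma=6$, and this stabilizer is normal in $\widetilde H$ because it is also the stabilizer of each element of $\Omega^\vee$. The only Galois quartic field containing $E$ is $\Q(\zeta_8)$. So in either case $L\subset\Q(\zeta_8)$.

Let $H_1$ be the image of $G_L$ on a homogeneous component of $\sigma|_F$, on which it acts irreducibly. Let $F_1$ be the Fitting subgroup of $H_1$. If $|\Omega|=1$ these groups are $H$ and $F$. If $|\Omega|=2$ the component has dimension $3$, and $F_1$ contains the image of $F$. In both cases $F_1$ has odd order and acts by a multiple of a faithful irreducible representation of dimension $3$. Its center $Z$ consists of scalars.

Every abelian characteristic subgroup of $F_1$ lies in $Z$. Otherwise it would act by three distinct characters, permuted transitively by $H_1$, and $L$ would have a cubic extension. If $F_1$ had nilpotency class $k\ge3$, the $(k-1)$-st term of its lower central series would be abelian and not central. So $F_1$ has class $2$. It follows that $F_1/Z\cong(\Z/3)^2$, that the commutator pairing on this group is non-degenerate, and that $|F_1|\ge27$.

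An automorphism of $F_1$ which is trivial on $Z$ and on $F_1/Z$ is inner. Since $F_1$ contains its centralizer, $H_1/F_1$ embeds in $SL_2(\F_3)$. It has no subgroup of index $3$, so it lies in $Q_8$. The image of $G_{\Q(\zeta_8)}$ in $H_1$ has index at most $2$ and therefore contains $F_1$. Let $M/\Q(\zeta_8)$ be the corresponding extension, and let $M_0$ be the fixed field of $F_1$. The primes above $2$ split completely in $M/M_0$, because $F_1$ has odd order. This contradicts Lemma \ref{quat}. \hfill$\square$

\section{Consequences for the mod-$2$ cohomology of $\Gamma_7$}

In this section cohomology has coefficients in $\F_2$ unless we say otherwise. Let $D\subset\Gamma$ be the subgroup of diagonal matrices, and let $\operatorname{res}$ be the restriction to $D$.

\begin{lemma}\label{hecke}
We have $\operatorname{res}\circ T_{\q,k}=\binom7k\operatorname{res}$ for all odd primes $\q$ and all $k$.
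\end{lemma}

\begin{proof}
For a subspace $W\subset(R/\q)^7$ of codimension $k$, let $L_W\cong R^7$ be its preimage in $R^7$ and let $D_W$ be its stabilizer in $D$. The action on $L_W$ defines a homomorphism $\varphi_W:D_W\to\Gamma$, up to conjugacy. By the double coset formula, $\operatorname{res}T_{\q,k}(y)$ is the sum, over the $D$-orbits of subspaces $W$, of the transfers of $\varphi_W^*(y)$ from $D_W$ to $D$.

Each of the $\binom7k$ coordinate subspaces contributes $\operatorname{res}(y)$. Any other $W$ is moved by a diagonal matrix $t$ with entries $\pm1$. Its transfer factors through the transfer from $D_W$ to $D_W\times\langle t\rangle$, which is zero mod $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quillen} a)]
Since $\rb$ is semisimple and non-trivial, some Frobenius element has a characteristic polynomial other than $(T-1)^7$. So there are $\q$ and $k$ for which the eigenvalue of $T'=T_{\q,k}-\binom7k$ on $\Pi^\circ$ is a $2$-adic unit.

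Inflation from $\overline\Gamma$ to $\Gamma$ is injective on complex cohomology, as one sees by restricting to $SL_7(R)$. By (\ref{bfg}) our eigenvalue therefore occurs in $H^i(\Gamma;\C)$ for $27\le i\le33$. Hence $T'$ is non-zero on the reduction mod $2$ of the lattice $H^i(\Gamma;\Z)/\text{torsion}$. Choose an integral class $y$ such that $T'y$ has non-zero image there. By Lemma \ref{hecke} the class $T'y$ has the required properties.
\end{proof}

Part b) of the theorem follows from part a) and the next lemma. For $\Z[\frac12]$ the implication from freeness to detection on diagonal matrices is due to Henn, Lannes and Schwartz \cite{HLS}. We include a proof for $R$, by Quillen's method of localization \cite{Q}.

\begin{lemma}
Every class in the kernel of $\operatorname{res}$ is annihilated by a non-zero element of $\F_2[c_1,\ldots,c_7]$.
\end{lemma}

\begin{proof}
Let $Y$ be the product of the space $X$ of Section \ref{brown} with the variety of complete flags in $\C^7$. The map $H^*(\Gamma)\to H^*_\Gamma(Y)$ is injective. It sends the $c_i$ to the elementary symmetric functions of the Chern classes $y_1,\ldots,y_7$ of the tautological line bundles. The element $\delta=\prod_{i<j}(y_i+y_j)$ is given by a non-zero polynomial in the $c_i$.

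The isotropy groups of $Y$ are finite and abelian, and their orders are bounded. Let $Y'$ be the closed set of points for which the elements of order at most $2$ in the isotropy group act on $\C^7$ by seven distinct characters. At a point outside $Y'$ the class $\delta$ vanishes on this elementary abelian subgroup, so it is nilpotent in the cohomology of the isotropy group. As $Y$ has finite dimension, the isotropy spectral sequence shows that a power of $\delta$ annihilates $H^*_\Gamma(Y,Y')$.

Since $2$ is invertible in $R$, a point of $Y'$ determines a decomposition of $R^7$ into seven eigenmodules, which are ordered by the flag. They are free of rank one, and they depend on the point in a locally constant way. This defines a $\Gamma$-map $Y'\to\Gamma/D$. A class in the kernel of $\operatorname{res}$ therefore vanishes in $H^*_\Gamma(Y')$, and so it is annihilated by a power of $\delta$.
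\end{proof}

\end{document}
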